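\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\p{\partial}
\def\e{\varepsilon}
\def\la{\lambda}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\H{\mathcal{H}^1}
\def\Ca{\mathcal{C}}
\def\one{\mathbf{1}}
\def\Pin{\mathsf{P}_{\mathrm{in}}}
\def\Pout{\mathsf{P}_{\mathrm{out}}}

\begin{document}

\title[The Ising boundary condition and boundaries of finite length]{The Ising Boundary Condition on Domains with Boundary of Finite Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ising boundary value problem of Hongler and Phong is shown to have a unique solution in the Hardy space of every bounded plane domain whose boundary has finite length. Neither rectifiability nor finite connectivity is assumed. The proof combines the logarithm of the Garabedian kernel with a Cauchy formula for functions whose level sets have small analytic capacity. The theorem fails for boundaries of $\sigma$-finite length and for every exponent other than $2$.
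\end{abstract}

\maketitle

\section{Introduction}

The fermionic observables of the critical planar Ising model converge to holomorphic functions whose argument on the boundary is dictated by the normal direction \cite{Smi,CHI}. Hongler and Phong \cite{HP} brought this boundary condition into the theory of Hardy spaces. They proved that on a bounded domain $\Omega$ with smooth boundary, the problem
\begin{equation}\label{bvp}
F\in H^2(\Omega),\qquad \operatorname{Im}\big((F-f)\,\nu_{\rm out}^{1/2}\big)=0\ \text{ on }\p\Omega
\end{equation}
has exactly one solution for each $f\in L^2(\p\Omega)$. In contrast with the problem of prescribing $\operatorname{Re}F$, the holes of $\Omega$ impose no condition on $f$.

\smallskip
In this paper we prove that (\ref{bvp}) is uniquely solvable on \emph{every} bounded domain whose boundary has finite length. The boundary may have uncountably many components. It may contain slits and Cantor subsets of curves, which can carry data on both sides, and a purely unrectifiable part, which carries none. The norm of the solution is always $\sqrt2$ times the norm of the data. Examples show that the result does not extend to boundaries of $\sigma$-finite length, or to $L^p$ with $p\ne2$.

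\smallskip
The finitely connected case is well understood. For smooth domains, the theorem of \cite{HP} is equivalent to the classical description of the orthogonal complement of $H^2$ in $L^2$ \cite{Bell}. Conformal mapping carries it to domains bounded by finitely many rectifiable Jordan curves, and \cite{CHI} treats Ising observables on finitely connected domains with arbitrary spin structure.

Less is known in infinite connectivity. Havinson \cite{Hav} studied extremal problems and Smirnov classes there, and showed that bounded holomorphic functions are Cauchy transforms of measures when the boundary has finite Painlev\'e length; see also Samokhin \cite{Sam}. Suita \cite{Su} and Smith \cite{Sm} proved that the Szeg\H{o} and Garabedian kernels converge in the interior along any exhaustion. Zhong \cite{Zh} and Sarkar \cite{Sar} have recently used these kernels to obtain sharp inequalities for analytic capacity, which we shall not need. To our knowledge, neither the boundary relation between the limit kernels nor the solvability of (\ref{bvp}) was known for general boundaries of finite length.

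\smallskip
The induction of \cite{HP} on the number of boundary components is not available here, and the Cauchy transform need not be bounded on $L^2(\p\Omega)$. One can solve the problem on smooth subdomains, but in the limit the boundary norm of the solutions could concentrate on a null set or on the unrectifiable part. We exclude this in two steps.

First we prove Cauchy's formula for functions $g$ with integrable boundary values whose level sets $\{|g|>\la\}$ have analytic capacity $o(1/\la)$. This is modelled on the $A$-integral theorems of Aleksandrov \cite{Al} and Salimov \cite{Sal}, and rests on theorems of David \cite{Da} and Tolsa \cite{To03}. Tolsa's estimates have been applied to boundary values in a related way by Conway and Yang \cite{CY}. The square of the Garabedian kernel is at first only known to satisfy the bound $O(1/\la)$. However, the kernel has a single-valued logarithm once its pole is removed. In the second step we apply Cauchy's formula to its powers of order $t<2$ and let $t$ tend to $2$.

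\section{Statement of the main results}

Throughout, $\Omega\subset\C$ is a bounded domain whose boundary $E=\p\Omega$ has finite one-dimensional Hausdorff measure $\H$. Functions on $\Omega$ are extended by zero to the whole plane.

\smallskip
Choose countably many Lipschitz graphs $\Gamma_j$, in any directions, so that $E_r=E\cap\bigcup_j\Gamma_j$ has the largest possible length. Then $E_u=E\setminus E_r$ is purely unrectifiable. At almost every $x\in E_r$ the graphs through $x$ have a common tangent, and hence two unit normals $\pm\nu$, which we view as complex numbers. We call the pair $(x,\nu)$ a \emph{side}. Let $\sigma$ be the measure on sides which equals $\H$ on each of the two sheets. A function $g$ has \emph{trace} $a$ at $(x,\nu)$ if, for every $\e>0$, the set
\[
\{z:\ |z-x|<r,\ \operatorname{Re}((z-x)\bar\nu)>0,\ |g(z)-a|>\e\}
\]
has area $o(r^2)$ as $r\to0$. Traces commute with continuous operations, and agree with nontangential limits where those exist.

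We shall see in \S\ref{exh} that $\one_\Omega$ has a trace, necessarily $0$ or $1$, at almost every side. Let $b\Omega$ be the set of sides where this trace is $1$. On $b\Omega$ the number $\nu$ is the inward normal. A smooth boundary is counted once, a slit twice, and $E_u$ not at all. If $g$ has a trace almost everywhere on $b\Omega$, we denote it by $Rg$, or simply by $g$.

On $L^2(b\Omega)=L^2(b\Omega,\sigma)$ we set
\[
Jf=\bar\nu\bar f,\qquad \Pin=\tfrac12(\mathrm{Id}+J),\qquad \Pout=\tfrac12(\mathrm{Id}-J).
\]
The map $J$ is an antilinear isometric involution, and $\Pin,\Pout$ are the real-linear projections of \cite{HP}. Their ranges are denoted by $L^2_{\rm in}(b\Omega)$ and $L^2_{\rm out}(b\Omega)$. The boundary condition in (\ref{bvp}) reads $\Pin(RF-f)=0$.

\smallskip
A \emph{regular exhaustion} of $\Omega$ is an increasing sequence of smoothly bounded domains $D_n\Subset\Omega$ with union $\Omega$. The Hardy space $H^2(\Omega)$ consists of the locally uniform limits $F$ of functions $F_n\in H^2(D_n)$, along a regular exhaustion, with $\|F_n\|_{L^2(\p D_n)}$ bounded. Its norm is
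\[
\|F\|=\inf\ \liminf_{n\to\infty}\|F_n\|_{L^2(\p D_n)},
\]
where the infimum is over all such approximations. This definition makes sense on any bounded domain, and it is invariant under $F\mapsto(F\circ\Phi)\sqrt{\Phi'}$ for conformal maps $\Phi$. Requiring $F_n=F$ gives Smirnov's class $E^2(\Omega)\subset H^2(\Omega)$.

\medskip
Our main result is the following.

\begin{thm}\label{main}
Let $\Omega$ be a bounded domain with $\H(\p\Omega)<\infty$. Every function in $H^2(\Omega)$ has a trace in $L^2(b\Omega)$. For each $f\in L^2(b\Omega)$ there is exactly one $F\in H^2(\Omega)$ such that
\[
\Pin(RF-f)=0,
\]
and it satisfies $\|F\|=\sqrt2\,\|\Pin f\|_{L^2(b\Omega)}$.
\end{thm}

It is a consequence of a more precise statement about the operators $T=\Pin R$ and $U=\Pout R$. We write $\mathbf j$ for multiplication by $i$.

\begin{thm}\label{dec}
Let $\Omega$ be as in Theorem \ref{main}.

{\rm(a)} $H^2(\Omega)$ is a Hilbert space, $R:H^2(\Omega)\to L^2(b\Omega)$ is an isometry, and there is an orthogonal decomposition
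\[
L^2(b\Omega)=RH^2(\Omega)\oplus JRH^2(\Omega).
\]

{\rm(b)} $\sqrt2\,T$ and $\sqrt2\,U$ are real-linear isometries of $H^2(\Omega)$ onto $L^2_{\rm in}(b\Omega)$ and $L^2_{\rm out}(b\Omega)$ respectively. The operator $W=UT^{-1}$ is an isometry with $(\mathbf jW)^2=-\mathrm{Id}$. A function $f\in L^2(b\Omega)$ is the trace of an element of $H^2(\Omega)$ if and only if $\Pout f=W\Pin f$.
\end{thm}

Indeed, the solution in Theorem \ref{main} is $F=T^{-1}\Pin f$.

\smallskip
The Hardy space can also be described without exhaustions. The analytic capacity $\gamma(K)$ of a compact set $K$ is the supremum of $\lim_{z\to\infty}|zh(z)|$ over holomorphic $h$ on $\C\setminus K$ with $|h|\le1$ and $h(\infty)=0$. For other sets it is the supremum over compact subsets. We write $\gamma(|g|>\la)$ for the capacity of $\{z\notin E:|g(z)|>\la\}$.

\begin{thm}\label{char}
Let $\Omega$ be as in Theorem \ref{main}, and let $F$ be holomorphic in $\Omega$. The following are equivalent.
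\begin{itemize}
\item[(i)] $F\in H^2(\Omega)$.
\item[(ii)] $F$ has a trace in $L^2(b\Omega)$, and $\gamma(|F|>\la)=O(\la^{-2})$ as $\la\to\infty$.
\item[(iii)] $F$ has a trace in $L^2(b\Omega)$, and $F^2$ obeys Cauchy's formula
\[
F(z)^2=\frac1{2\pi}\int_{b\Omega}\frac{F(\zeta)^2\,\nu\,d\sigma(\zeta)}{z-\zeta},\qquad z\notin\p\Omega.
\]
\end{itemize}
\end{thm}

If $\Omega$ is bounded by finitely many disjoint rectifiable Jordan curves, then (iii) says that $F\in E^2(\Omega)$, by Smirnov's theorem \cite[Chapter 10]{Du}. So $H^2(\Omega)$ is the usual space in that case, and Theorem \ref{main} contains the theorem of \cite{HP}. In general $E^2(\Omega)$ is too small for Theorem \ref{main} to hold (see \S\ref{small}).

\section{Proof of Theorems \ref{dec} and \ref{char}}

For a finite complex measure $\beta$ with compact support, let
\[
\Ca\beta(z)=\frac1{2\pi}\int\frac{d\beta(\zeta)}{z-\zeta},\qquad\text{so that}\quad 2\bar\p\,\Ca\beta=\beta.
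\]
Let $\Ca_r\beta(z)$ be the same integral over $|\zeta-z|>r$, and let $\Ca_*\beta=\sup_{r>0}|\Ca_r\beta|$. On a smooth domain $D$, Cauchy's formula reads $g\one_D=\Ca(g\nu\,ds)$. For $g\in L^1(b\Omega)$ we regard $g\nu\sigma$ as a measure on $E$. Its density with respect to $\H$ is the sum of $g\nu$ over the sides of $b\Omega$ at the point.

We use three known results.
\begin{itemize}
\item[(A)] (Tolsa \cite{To03}; see also \cite[Proposition 4.16 and Chapter 6]{To14}.) There is an absolute constant $C$ such that $\gamma(A_1\cup A_2)\le C(\gamma(A_1)+\gamma(A_2))$ for Borel sets $A_1,A_2$, and $\gamma(\{\Ca_*\beta>\la\})\le C\|\beta\|/\la$.
\item[(B)] (David \cite{Da}.) A compact, purely unrectifiable set of finite length has analytic capacity zero.
\item[(C)] (Calder\'on, Coifman--McIntosh--Meyer; for general measures see \cite{MM} and \cite[Chapter 8]{To14}.) On a Lipschitz graph $\Gamma$, the principal value $\lim_{r\to0}\Ca_r\beta(x)$ exists for almost every $x$, and $\H(\{x\in\Gamma:\Ca_*\beta(x)>\la\})\le C_\Gamma\|\beta\|/\la$.
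\end{itemize}

The theorems follow from three lemmas. The first is a form of Plemelj's formula for measures (compare \cite{CY}). The first two are proved in Section \ref{cauchy}.

\begin{lem}[Jump formula]\label{jump}
Let $\Gamma$ be a Lipschitz graph, and let $b$ be the density of the absolutely continuous part of $\beta|_\Gamma$ with respect to $\H$. For almost every $x\in\Gamma$, the function $\Ca\beta$ has traces at both sides $(x,\nu)$, given by
\[
\Ca\beta(x,\nu)=\lim_{r\to0}\Ca_r\beta(x)+\frac{b(x)}{2\nu}.
\]
In particular $\sum_\nu\nu\,\Ca\beta(x,\nu)=b(x)$. If $\|\beta_k\|\to0$, the traces of $\Ca\beta_k$ tend to $0$ in measure on $\Gamma$.
\end{lem}

\begin{lem}[Cauchy's formula]\label{cf}
{\rm(a)} If $a\in L^1(b\Omega)$, then $\gamma(|\Ca(a\nu\sigma)|>\la)=o(1/\la)$ as $\la\to\infty$.

{\rm(b)} If $g$ is holomorphic in $\Omega$, has a trace in $L^1(b\Omega)$, and satisfies $\gamma(|g|>\la)=o(1/\la)$, then $g=\Ca(g\nu\sigma)$ on $\C\setminus E$.
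\end{lem}

Let $X$ be the set of holomorphic functions satisfying (ii) in Theorem \ref{char}, and let $X_0\subset X$ consist of those with $\gamma(|F|>\la)=o(\la^{-2})$. By (A), both are vector spaces. They contain the constants and are invariant under multiplication by $z$. Set
\[
c_\Omega(w)=\sup\{|h'(w)|:\ h\text{ holomorphic in }\Omega,\ |h|\le1\}.
\]
The third lemma, proved in Section \ref{keyproof}, provides the Szeg\H{o} and Garabedian kernels of $\Omega$ together with their boundary relation.

\begin{lem}[Key Lemma]\label{key}
For each $w\in\Omega$ there are $q\in X_0$ with $q(w)=1$, and a holomorphic function $\varphi$ with traces almost everywhere and with $|\varphi|\le1$, $\varphi(w)=0$, $\varphi'(w)=c_\Omega(w)$, such that the functions
\[
L_w=\frac{q}{2\pi(z-w)},\qquad S_w=\varphi L_w
\]
satisfy $\overline{S_w}=-\nu L_w$ almost everywhere on $b\Omega$.
\end{lem}

Since $\varphi/(z-w)$ is bounded, we have $S_w\in X_0$. Also $S_w(w)=c_\Omega(w)/2\pi$ and $JS_w=-L_w$. We now deduce the theorems.

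\medskip\noindent{\it Step 1: the reproducing formula.}
Let $F\in X$ and $G\in X_0$. For each $M>0$, (A) gives
\[
\gamma(|FG|>\la)\le C\gamma(|F|>M\sqrt\la)+C\gamma(|G|>\sqrt\la/M)\le\frac{C_F}{M^2\la}+o(1/\la).
\]
Since $M$ is arbitrary, Lemma \ref{cf}(b) applies to $FG$:
\begin{equation}\label{prod}
FG=\Ca(FG\nu\sigma)\ \text{ on }\C\setminus E\qquad(F\in X,\ G\in X_0).
\end{equation}
Taking $G=q$ and evaluating at $w$, we obtain
\begin{equation}\label{rep}
F(w)=-\int_{b\Omega}FL_w\nu\,d\sigma=\int_{b\Omega}F\,\overline{S_w}\,d\sigma.
\end{equation}
In particular $R$ is injective on $X$.

\medskip\noindent{\it Step 2: $X=X_0$, and $RX$ is closed.}
Let $Y$ be the closed span of the functions $RS_w$ in $L^2(b\Omega)$. Given $g\in Y$, choose finite linear combinations $F_k$ of the $S_w$ with $RF_k\to g$. By (\ref{prod}), Cauchy's formula holds for $F_k$ and for $F_k^2$. Hence $F_k$ converges locally uniformly on $\C\setminus E$ to a function $F$, vanishing outside $\Omega$, with
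\[
F=\Ca(g\nu\sigma),\qquad F^2=\Ca(g^2\nu\sigma).
\]
Lemma \ref{jump}, applied to $F-F_k$, shows that $RF=g$. Lemma \ref{cf}(a), applied to $F^2$, shows that $F\in X_0$. Thus $Y\subset RX_0$.

For any $F\in X$, the orthogonal projection of $RF$ onto $Y$ is therefore $RG$ for some $G\in X_0$, and $G=F$ by (\ref{rep}). So $X=X_0$ and $RX=Y$. With the norm of $L^2(b\Omega)$, the space $X$ is a Hilbert space with reproducing kernel $S(z,w)=S_w(z)$.

Now (\ref{prod}) with $G=F$ proves that (ii) implies (iii) in Theorem \ref{char}. The converse follows from (A).

\medskip\noindent{\it Step 3: $L^2(b\Omega)=Y\oplus JY$.}
For $F,G\in X$, the coefficient of $1/z$ at infinity in (\ref{prod}) gives $\int FG\nu\,d\sigma=0$. This says that $Y\perp JY$.

Let $N=Y\oplus JY$. The space $JY$ is the closed span of the $L_w$. Since $zY\subset Y$ and
\[
zL_w=wL_w+\frac{q}{2\pi}\in N,
\]
we have $zN\subset N$. Since $JN=N$ and $\bar zg=J(zJg)$, we also have $\bar zN\subset N$. As $N$ contains $1$ and $J1=\bar\nu$, it contains $\chi$ and $\chi\bar\nu$ for every $\chi\in C(E)$. Thus if $g\perp N$, then for almost every $x$,
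\[
\sum_\nu g(x,\nu)=0,\qquad \sum_\nu\nu\,g(x,\nu)=0,
\]
where the sums run over the sides of $b\Omega$ at $x$. There are at most two such sides, and their normals are opposite. Hence $g=0$.

\medskip\noindent{\it Step 4: $X=H^2(\Omega)$, with equal norms.}
Let $(D_n)$ be any regular exhaustion, and let $S^{(n)}$ be the Szeg\H{o} kernel of $D_n$. Classically $2\pi S^{(n)}(w,w)=c_{D_n}(w)$, and this decreases to $c_\Omega(w)=2\pi S(w,w)$ by normal families. By the Cauchy--Schwarz inequality, the kernels $S^{(n)}$ are locally bounded. They are holomorphic in $(z,\bar w)$, and such a function is determined by its values on the diagonal. Therefore $S^{(n)}\to S$ locally uniformly, as in \cite{Su,Sm}.

Suppose that $F_n\in H^2(D_n)$, $F_n\to F$, and $\liminf\|F_n\|_{L^2(\p D_n)}=M<\infty$. Passing to the limit in the reproducing formula of $D_n$ gives
\[
\Big|\sum_j\bar a_jF(w_j)\Big|\le M\,\Big\|\sum_ja_jS_{w_j}\Big\|_{L^2(b\Omega)}
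\]
for all finite sums. By the Riesz representation theorem, $F\in X$ and $\|RF\|\le M$.

Conversely, $\sum_j a_jS_{w_j}$ is the limit of $\sum_j a_jS^{(n)}(\cdot,w_j)$, and the norms converge. Such sums are dense in $X$. A diagonal argument gives, for each $F\in X$, functions $F_n\in H^2(D_n)$ with $F_n\to F$ and $\|F_n\|_{L^2(\p D_n)}\to\|RF\|$. This completes the proof of Theorem \ref{char} and of Theorem \ref{dec}(a).

\medskip\noindent{\it Step 5: the operators $T$, $U$ and $W$.}
Since $RF\perp JRF$, we have $\|TF\|^2=\|UF\|^2=\frac12\|F\|^2$. If $u\in L^2_{\rm in}(b\Omega)$, write $u=RF+JRG$. The relation $Ju=u$ forces $F=G$, so $u=T(2F)$. Thus $T$ is onto. The identities $U\mathbf j=\mathbf jT$ and $T\mathbf j=\mathbf jU$ show that $U$ is onto and that $\mathbf jW=T\mathbf jT^{-1}$. The remaining assertions of Theorem \ref{dec}(b) follow at once. \qed

\section{Proof of Lemmas \ref{jump} and \ref{cf}}\label{cauchy}

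\subsection{Proof of Lemma \ref{jump}}
By (C) and the differentiation theorem, almost every $x\in\Gamma$ has the following three properties. The principal value exists at $x$. The dilations of $\H|_\Gamma$ about $x$ converge to length measure on a line $\ell$. Finally, $|\beta-b(x)\H|_\Gamma|(B(x,r))=o(r)$.

Fix such a point and put $\beta_r(A)=\beta(x+rA)/r$. Then $|\beta_r|(B(0,s))\le Cs$ for all $r,s>0$. As $r\to0$, the measures $\beta_r$ and $|\beta_r|$ converge vaguely to $b(x)\H|_\ell$ and $|b(x)|\H|_\ell$. For $M>2$ and almost every $z$ with $|z|<1$,
\[
\Ca\beta(x+rz)=\Ca(\one_{\bar B(0,M)}\beta_r)(z)+\Ca_{Mr}\beta(x)+O(1/M).
\]
The map $\zeta\mapsto(\,\cdot-\zeta)^{-1}$ is continuous into $L^1(B(0,1))$. Hence the first term converges in $L^1(B(0,1))$, as $r\to0$, to $b(x)\,\Ca(\H|_{\ell\cap B(0,M)})$. On the side of $\ell$ with normal $\nu$, this limit equals $b(x)/(2\nu)+O(1/M)$. Letting $M\to\infty$ gives the formula. The last assertion of the lemma follows from the weak-type bound in (C). \qed

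\subsection{Exhaustions of bounded length}\label{exh}
There is a regular exhaustion with
\begin{equation}\label{len}
\sup_n\H(\p D_n)<\infty,\qquad \H(\p D_n\cap\Gamma_j)=0\ \text{ for all }n,j.
\end{equation}
To see this, cover $E$ by finitely many discs centered on $E$, with radii below $1/n$ and with sum of radii bounded independently of $n$. Adding bump functions supported in the doubled discs gives a smooth $u\ge0$ with $u\ge1$ on $E$ and $\int|\nabla u|\,dA\le C$. By the coarea formula and Sard's theorem, there is a regular value $t\in(0,1)$ with $\H(\{u=t\})\le2C$. We may also avoid the countably many levels that meet some $\Gamma_j$ in positive length. Let $D_n$ be the component of $\Omega\cap\{u<t\}$ containing a fixed base point. A subsequence of these domains is increasing and exhausts $\Omega$.

Suppose that $g_n$ is holomorphic in $D_n$ and continuous up to the boundary, that $g_n\to g$ locally uniformly, and that $\int_{\p D_n}|g_n|\,ds$ is bounded. A weak limit in the identity $g_n\one_{D_n}=\Ca(g_n\nu\,ds)$ gives
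\begin{equation}\label{meas}
g=\Ca\beta\ \text{ on }\C\setminus E,\quad\text{for some finite measure $\beta$ on }E.
\end{equation}
By Lemma \ref{jump}, $g$ then has a trace at almost every side. Taking $g_n=1$ proves the claim about $\one_\Omega$ made in Section 2. It follows that every function on $\Omega$ has trace $0$ at almost every side outside $b\Omega$.

\subsection{Proof of Lemma \ref{cf}(a)}
Let $\Gamma_j^+$ be the open region above $\Gamma_j$, and let $\nu_j$ be its inward normal. Given $\e>0$, write $\beta=a\nu\sigma$ as $\beta_1+\beta_2$, where $\|\beta_2\|<\e$ and $\beta_1$ is a finite sum of measures $\chi_j\nu_j\H|_{\Gamma_j}$ with $\chi_j\in C^1_c(\C)$. By Green's formula,
\[
\Ca(\chi_j\nu_j\H|_{\Gamma_j})=\chi_j\one_{\Gamma_j^+}-2\,\Ca(\one_{\Gamma_j^+}\bar\p\chi_j\,dA).
\]
So $|\Ca\beta_1|\le M$ almost everywhere, for some constant $M$.

For $z\notin E$, the value $\Ca\beta(z)$ is the mean of $\Ca\beta$ over a small disc centered at $z$. The mean of $\Ca\beta_2$ over this disc is an average of the numbers $\Ca_r\beta_2(z)$. Hence $|\Ca\beta(z)|\le M+\Ca_*\beta_2(z)$. By (A), $\limsup_{\la\to\infty}\la\,\gamma(|\Ca\beta|>\la)\le C\e$. \qed

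\subsection{Proof of Lemma \ref{cf}(b)}
Let $k=g-\Ca(g\nu\sigma)$. This function is holomorphic on $\C\setminus E$ and vanishes at infinity. By Lemma \ref{jump}, its two traces agree at almost every point of $E_r$. By part (a) and (A),
\begin{equation}\label{smallk}
\la\,\gamma(|k|>\la)\to0\qquad(\la\to\infty).
\end{equation}
We show that $k=0$ by applying Painlev\'e's covering argument to a truncation of $k$.

Fix $z_0\notin E$ and put $d=\operatorname{dist}(z_0,E)/3$. Let $\la>1$ exceed the maximum of $|k|$ on $\bar B(z_0,d)$, and set
\[
k_\la=k\cdot\min(1,\la/|k|).
\]
This function is bounded by $\la$ and locally Lipschitz off $E$. For almost every $x\in E_r$ there is a number $a(x)$, with $|a(x)|\le\la$, such that the mean of $|k_\la-a(x)|$ over $B(x,r)$ tends to $0$ with $r$.

\smallskip\noindent{\it The covering.}
Let $\e>0$. By Egorov's theorem, there are $\delta<d/2$ and $A\subset E_r$ with $\H(E_r\setminus A)<\e$ such that this mean is less than $\e$ whenever $x\in A$ and $r<2\delta$. We use three families of open discs, all centered on $E$ and with radii below $\delta$.
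\begin{itemize}
\item[(1)] Discs centered in $A$ that cover $A$, with sum of radii at most $C(\H(E)+1)$.
\item[(2)] Discs that cover $E_r\setminus A$, with sum of radii at most $3\e$.
\item[(3)] The part $Z$ of $E$ not yet covered is a compact subset of $E_u$, so $\gamma(Z)=0$ by (B). Since $\gamma$ is continuous along decreasing sequences of compact sets, $Z$ has a neighborhood $V$, within distance $d$ of $E$, with $\gamma(\bar V)<\e$. Cover $Z$ by discs whose doubles lie in $V$.
\end{itemize}
Extract a finite subcover $B_j=B(x_j,r_j)$ of $E$, numbered by decreasing radius. Let $0\le\chi_j\le1$ have Lipschitz constant $1/r_j$, equal $1$ on $B_j$, and vanish outside $2B_j$. Put
\[
\eta_0=0,\qquad\eta_j=\max(\chi_1,\dots,\chi_j),\qquad\psi_j=\eta_j-\eta_{j-1}.
\]
Then $\psi_j\ge0$ vanishes outside $2B_j$, and $|\nabla\psi_j|\le2/r_j$. The sum $\eta=\sum\psi_j$ is at most $1$ and equals $1$ near $E$.

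\smallskip\noindent{\it The correction.}
Let $a_j=a(x_j)$ for discs of the first family, and $a_j=0$ for the others. The function $\tilde k=(1-\eta)k_\la+\sum a_j\psi_j$ is Lipschitz and bounded by $\la$, and
\[
\bar\p\tilde k=(1-\eta)\bar\p k_\la+\sum_j(a_j-k_\la)\bar\p\psi_j.
\]
Let $e$ be the part of the last sum coming from the first two families. It is bounded with compact support, and
\[
\|e\|_{L^1}\le C_E\,\e\la,
\]
where $C_E$ depends only on $\H(E)$. The continuous function $h=\tilde k-2\Ca(e\,dA)$ vanishes at infinity. It is holomorphic and bounded by $2\la$ outside the compact set
\[
K=\bar V\ \cup\ \{z\in\operatorname{supp}(1-\eta):|k(z)|\ge\la\}\ \cup\ \{|2\Ca(e\,dA)|\ge\la\}.
\]
By (A),
\[
\gamma(K)\le C\big(\e+\gamma(|k|>\la/2)+C_E\,\e\big).
\]

On $B(z_0,d)$ we have $\tilde k=k$ and $|2\Ca(e\,dA)|\le\|e\|_{L^1}/(\pi d)$. For small $\e$, therefore, $K$ does not meet this disc. The function $(h(z)-h(z_0))/(z-z_0)$ is then holomorphic off $K$. It is bounded there by $4\la/d$, by the maximum principle, and it behaves like $-h(z_0)/z$ at infinity. Thus $|h(z_0)|\le4\la\gamma(K)/d$. Letting $\e\to0$, we get
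\[
|k(z_0)|\le\frac Cd\,\la\,\gamma(|k|>\la/2).
\]
By (\ref{smallk}), $k(z_0)=0$. \qed

\section{Proof of Lemma \ref{key}}\label{keyproof}

\subsection{The kernels of the exhaustion}
Fix $w\in\Omega$ and an exhaustion satisfying (\ref{len}), with $w\in D_1$. Let $S_n$ and $L_n$ be the Szeg\H{o} and Garabedian kernels of $D_n$ at $w$. We recall their classical properties \cite[Chapters 7 and 13]{Bell}. Both are smooth up to the boundary. The function $q_n=2\pi(z-w)L_n$ is holomorphic and has no zeros on $\bar D_n$, with $q_n(w)=1$ and $q_n'(w)=0$. On $\p D_n$ we have $\overline{S_n}=-\nu L_n$. The Ahlfors map $\varphi_n=S_n/L_n$ sends $D_n$ onto $\D$ and each boundary curve bijectively onto the unit circle. It satisfies $\varphi_n(w)=0$ and $\varphi_n'(w)=c_{D_n}(w)$. Finally,
\begin{equation}\label{norm}
\int_{\p D_n}|L_n|^2\,ds=\int_{\p D_n}|S_n|^2\,ds=\frac{c_{D_n}(w)}{2\pi}\longrightarrow\frac{c_\Omega(w)}{2\pi}.
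\end{equation}

It is also classical that $q_n$ has a single-valued logarithm. Indeed, $-\nu\varphi_nL_n^2>0$ on $\p D_n$. With the boundary orientation, $\varphi_n$ has winding number $1$ on each curve, while $\nu$ has winding number $1$ on the outer curve and $-1$ on the others. So $L_n$ has winding number $-1$ on the outer curve and $0$ on the others, and $q_n$ has winding number $0$ on all of them. We normalize $\log q_n(w)=0$.

By (\ref{norm}), the measures $\mu_n=|q_n|^2ds|_{\p D_n}$ have bounded mass, so the $q_n$ are locally bounded. Pass to a subsequence along which $\mu_n\to\mu$ weakly, and $q_n\to q$, $\varphi_n\to\varphi$ locally uniformly. Then $|\varphi|\le1$, $\varphi(w)=0$ and $\varphi'(w)=c_\Omega(w)$. By Hurwitz's theorem $q$ has no zeros, and $\log q_n$ converges locally uniformly to a single-valued $\log q$.

By (\ref{len}), the argument leading to (\ref{meas}) applies to $\varphi$ and to $q^t$ for $0\le t\le2$. Each of these functions therefore has a trace at almost every side. Moreover, (\ref{meas}) for $q^2$ and (A) give
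\begin{equation}\label{bigO}
\gamma(|q|>\la)\le C\la^{-2}.
\end{equation}

\subsection{The norm of the trace}
We claim that
\begin{equation}\label{lsc}
\int_{b\Omega}|L_w|^2\,d\sigma\le\frac{c_\Omega(w)}{2\pi}.
\end{equation}
The two sides of a point must both be counted, so we treat them separately.

Fix one of the graphs $\Gamma=\Gamma_j$. Let $\Gamma^\pm$ be the open regions above and below it, with inward normals $\nu^\pm$. Along a further subsequence, the restrictions of $\mu_n$ and of $ds|_{\p D_n}$ to $\Gamma^\pm$ converge weakly to measures $\mu^\pm$ and $s^\pm$ on $E$. Note that $\mu^++\mu^-\le\mu$. For a measure $m$, write $m'(x)=\lim_{r\to0}m(\bar B(x,r))/2r$. For almost every $x\in\Gamma$, this limit is finite and equals the density of the absolutely continuous part of $m|_\Gamma$.

Let $0<t<2$ and $g_n=q_n^t\one_{D_n}$. Since $\p D_n$ meets $\Gamma$ in a null set, Green's formula on $D_n\cap\Gamma^+$ gives
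\begin{equation}\label{half}
g_n\one_{\Gamma^+}=\Ca\big(\beta_n+g_n\nu^+\H|_\Gamma\big),\qquad \beta_n=q_n^t\,\nu\,ds|_{\p D_n\cap\Gamma^+}.
\end{equation}
Applying (C) to $q_n^2\one_{D_n}=\Ca(q_n^2\nu\,ds)$, we find
\[
\H(\{x\in\Gamma:|g_n(x)|>\la\})\le C\la^{-2/t},
\]
uniformly in $n$. The $g_n$ vanish outside $\Omega$, so they are bounded in $L^p(\Gamma)$ for $1<p<2/t$. Along a subsequence, $g_n|_\Gamma$ converges weakly in $L^p(\Gamma)$ to a function $v$, and $\beta_n$ converges weakly to a measure $\beta$. Since every $g_n$ vanishes on $E$, we have $v=0$ almost everywhere on $\Gamma\cap E$. In the limit, (\ref{half}) becomes
\[
q^t\one_{\Gamma^+}=\Ca\big(\beta+v\nu^+\H|_\Gamma\big)\quad\text{off }E\cup\Gamma.
\]
By Lemma \ref{jump}, $|q(x,\nu^+)|^t=|\beta'(x)|$ for almost every $x\in\Gamma\cap E$.

H\"older's inequality, applied to $\beta_n$, gives $|\beta|(B)\le\mu^+(\bar B)^{t/2}s^+(\bar B)^{1-t/2}$ for every open disc $B$. Hence
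\[
|q(x,\nu^+)|^t\le\big((\mu^+)'(x)\big)^{t/2}\big((s^+)'(x)\big)^{1-t/2}
\]
for almost every $x\in\Gamma\cap E$. Letting $t\uparrow2$ along a sequence yields $|q(x,\nu^+)|^2\le(\mu^+)'(x)$. The same argument applies to $\Gamma^-$, so
\[
|q(x,\nu^+)|^2+|q(x,\nu^-)|^2\le\mu'(x).
\]
As $j$ is arbitrary, the image of the measure $|q|^2\sigma$ on $E$ is at most $\mu$. Dividing by $4\pi^2|z-w|^2$, integrating, and using (\ref{norm}), we obtain (\ref{lsc}). In particular $Rq\in L^2(b\Omega)$.

\subsection{End of proof of Lemma \ref{key}}
Let $0<t<2$. The function $q^t$ has an integrable trace, and by (\ref{bigO}),
\[
\gamma(|q^t|>\la)\le C\la^{-2/t}=o(1/\la).
\]
Lemma \ref{cf}(b) gives $q^t=\Ca(q^t\nu\sigma)$. The traces of the $q^t$ are all dominated by $1+|q|^2\in L^1(b\Omega)$. So they converge weakly in $L^1(b\Omega)$, along a sequence $t\uparrow2$, to some function $a$. Then $q^2=\Ca(a\nu\sigma)$ off $E$, and Lemma \ref{cf}(a) improves (\ref{bigO}) to
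\[
\gamma(|q|>\la)=o(\la^{-2}).
\]
Thus $q\in X_0$.

We may now apply Lemma \ref{cf}(b) to $\varphi q^2/(z-w)$, whose value at $w$ is $c_\Omega(w)$. Together with (\ref{lsc}), this gives
\[
\frac{c_\Omega(w)}{2\pi}=-\int_{b\Omega}\nu\varphi L_w^2\,d\sigma\le\int_{b\Omega}|L_w|^2\,d\sigma\le\frac{c_\Omega(w)}{2\pi}.
\]
Equality holds throughout. Since $|\varphi|\le1$, it follows that $-\nu S_wL_w=|L_w|^2$ almost everywhere. Where $L_w\ne0$, this is the relation $\overline{S_w}=-\nu L_w$. Where $L_w=0$, both sides of that relation vanish. This proves Lemma \ref{key}, and with it Theorems \ref{main}, \ref{dec} and \ref{char}. \qed

\section{Sharpness of the Hypotheses}

\subsection{Boundaries of $\sigma$-finite length}
Finite length cannot be weakened to $\sigma$-finite length, even for Jordan domains. By an example of Lavrentiev \cite[Chapter VI]{GM}, there are a conformal map $\Phi$ of $\D$ onto a Jordan domain and a compact set $A\subset\p\D$ of positive length such that $\H(\Phi(A))=0$. Let $V$ be the interior of the convex hull of $A$, and let $\Omega=\Phi(V)$. Then $\p\Omega$ consists of a set of zero length and countably many analytic arcs, the images of the open chords in $\p V$.

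Theorem \ref{main} on $V$ gives a nonzero $G\in H^2(V)$ with $\Pin RG=\one_A\bar\nu^{1/2}$. The function $F=(G/\sqrt{\Phi'})\circ\Phi^{-1}$ is a nonzero element of $H^2(\Omega)$. It satisfies the homogeneous boundary condition almost everywhere on the analytic arcs, and hence $\H$-almost everywhere on $\p\Omega$. So uniqueness fails.

\subsection{Exponents other than $2$}
There is a rectifiable Jordan domain $\Omega=\Phi(\D)$ for which $\Theta=\Phi'$ is a nonconstant singular inner function. This goes back to Keldysh and Lavrentiev; see \cite[Chapter 10]{Du}. The map $F\mapsto(F\circ\Phi)\Theta^{1/2}$ preserves boundary $L^p$ norms and commutes with $J$. It takes the Smirnov class $E^p(\Omega)$ onto $\Theta^{1/2-1/p}H^p(\D)$.

On the disc, the problem is uniquely solvable in $H^p(\D)$ for $1<p<\infty$, by the theorem of M.~Riesz. The space $\Theta^{1/2-1/p}H^p(\D)$ is a proper subspace of $H^p(\D)$ when $p>2$, and properly contains it when $p<2$. Therefore existence fails in $E^p(\Omega)$ for $2<p<\infty$, and uniqueness fails for $1<p<2$.

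\subsection{Other candidates for the Hardy space}\label{small}
In the last example, the closure of $H^\infty(\Omega)$ in $L^2(b\Omega)$ corresponds to $\Theta^{1/2}H^2(\D)$, so existence fails in that space. The functions with $L^2$ trace which obey Cauchy's formula correspond to $\Theta^{-1/2}H^2(\D)$, so uniqueness fails among them. This is why Theorem \ref{char}(iii) involves $F^2$ rather than $F$.

In infinite connectivity, existence can also fail in $E^2(\Omega)$. Let $B_j=B(1-4^{-j},4^{-j-1})$ for $j\ge1$. Let $K_j\subset B_j$ be a finite union of disjoint small copies of the four-corner Cantor set, with $\H(K_j)=2^{-j}$. Put $\Omega=\D\setminus\bigcup_jK_j$. The $K_j$ are purely unrectifiable, so $b\Omega$ is the unit circle. By Theorem \ref{char}(iii), the function $F=(1-z)^{-1/4}$ belongs to $H^2(\Omega)$.

For any regular exhaustion and large $n$, the components of $B_j\setminus D_n$ cover $K_j$. Their diameters tend to $0$, because $K_j$ is totally disconnected. Hence $\liminf_n\H(\p D_n\cap B_j)\ge2^{-j}$. Since $|F|^2\ge2^{j-1}$ on $B_j$, we get $\int_{\p D_n}|F|^2ds\to\infty$. So $F\notin E^2(\Omega)$. By the uniqueness in Theorem \ref{main}, the problem with data $RF$ has no solution in $E^2(\Omega)$.

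\subsection{Other spin structures}
Like the main theorem of \cite{HP}, Theorem \ref{main} concerns single-valued functions. It does not extend to all spin structures. On the punctured disc, the two-valued function $z^{-1/2}$ has the same $L^2$ norm on every circle about $0$, and it satisfies the homogeneous boundary condition on the unit circle.

\section{The Ising Metric and the Ahlfors Function}

Hongler and Phong define a conformal metric $\ell(w)|dw|$ by means of the solution of the homogeneous problem that has the expansion
\[
G(z)=\frac1{z-w}+\ell(w)+O(|z-w|).
\]
By Theorem \ref{main}, there is a unique such $G$ in $(z-w)^{-1}+H^2(\Omega)$ whenever $\p\Omega$ has finite length. Since $JS_w=-L_w$, it is $G=2\pi(L_w+S_w)$. As $q'(w)=0$, we find
\[
\ell(w)=2\pi S(w,w)=c_\Omega(w).
\]
So for the trivial spin structure, the Ising metric is the Carath\'eodory metric. For smooth domains this amounts to the classical identity in (\ref{norm}).

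\smallskip
The function $\varphi$ of Lemma \ref{key} is the Ahlfors function of $\Omega$ at $w$, and it has modulus $1$ almost everywhere on $b\Omega$. Indeed, the functions $q^t$, $0<t\le1$, lie in $H^2(\Omega)$ by Theorem \ref{char}(ii), and their norms are bounded. They tend to $1$ pointwise as $t\to0$, and hence weakly. Their traces vanish wherever $Rq$ does, so $Rq\ne0$ almost everywhere. The relation $|S_w|=|L_w|$ then gives $|R\varphi|=1$.

\begin{thebibliography}{99}

\bibitem{Al} A. B. Aleksandrov, \emph{On the $A$-integrability of boundary values of harmonic functions}, Mat. Zametki 30 (1981), 59--72.

\bibitem{Bell} S. R. Bell, \emph{The Cauchy Transform, Potential Theory and Conformal Mapping}, 2nd ed., CRC Press, 2016.

\bibitem{CHI} D. Chelkak, C. Hongler and K. Izyurov, \emph{Correlations of primary fields in the critical Ising model}, arXiv:2103.10263.

\bibitem{CY} J. B. Conway and L. Yang, \emph{Approximation in the mean by rational functions}, arXiv:1904.06446.

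\bibitem{Da} G. David, \emph{Unrectifiable 1-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana 14 (1998), 369--479.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{Hav} S. Ya. Havinson, \emph{Analytic capacity of sets, joint nontriviality of various classes of analytic functions and the Schwarz lemma in arbitrary domains}, Mat. Sb. 54(96) (1961), 3--50.

\bibitem{HP} C. Hongler and D. H. Phong, \emph{Hardy spaces and boundary conditions from the Ising model}, arXiv:1201.1566.

\bibitem{MM} P. Mattila and M. S. Melnikov, \emph{Existence and weak-type inequalities for Cauchy integrals of general measures on rectifiable curves and sets}, Proc. Amer. Math. Soc. 120 (1994), 143--149.

\bibitem{Sal} T. S. Salimov, \emph{The $A$-integral and boundary values of analytic functions}, Math. USSR-Sb. 64 (1989), 23--39.

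\bibitem{Sam} M. V. Samokhin, \emph{Cauchy's integral formula in domains of arbitrary connectivity}, Sb. Math. 191 (2000), 1215--1231.

\bibitem{Sar} A. D. Sarkar, \emph{Subadditivity of analytic capacity}, arXiv:2612.12389.

\bibitem{Smi} S. Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010), 1435--1467.

\bibitem{Sm} E. P. Smith, \emph{The Garabedian function of an arbitrary compact set}, Pacific J. Math. 51 (1974), 289--300.

\bibitem{Su} N. Suita, \emph{On a metric induced by analytic capacity}, K\=odai Math. Sem. Rep. 25 (1973), 215--218.

\bibitem{To03} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003), 105--149.

\bibitem{To14} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Progress in Mathematics 307, Birkh\"auser, 2014.

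\bibitem{Zh} D. Zhong, \emph{Smith's slope problem and finite variations of analytic capacity}, arXiv:2611.38513.

\end{thebibliography}

\end{document}
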